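\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\Mt}{\mathcal M^{\mathrm{tor}}}
\newcommand{\V}{\mathcal V}
\newcommand{\Vt}{\widetilde{\mathcal V}}
\newcommand{\Vh}{\widehat{\mathcal V}}
\newcommand{\sM}{\overline{\mathscr M}}
\newcommand{\sN}{\mathscr N}
\newcommand{\Mps}{\overline M_3^{\,ps}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[Genus three curves and Kond\=o's ball quotient]{Genus three curves and the toroidal compactification of Kond\=o's ball quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
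\subjclass[2020]{14H10, 14J28, 14G35}
\keywords{genus three curves, K3 surfaces, toroidal compactification}

\begin{abstract}
We prove that Kond\=o's period map identifies the toroidal compactification of his six dimensional ball quotient with the moduli space of pseudostable genus three curves, blown up as a stack along the elliptic bridges. This settles a conjecture of Ascher and Lee. The isomorphism extends to the integral models at every odd prime.
\end{abstract}
\maketitle

\section*{Introduction}
Let $\V$ be the GIT quotient of the space of plane quartics and let $\V_0\subset\V$ be the locus of smooth curves. To a quartic $f=0$ one attaches the $K3$ surface $t^4=f$, with its automorphism of order four. S.~Kond\=o \cite{K1} proved that the periods of these surfaces give an open immersion
$$\mathcal P_0:\V_0\lra \M=B/\Gamma$$
into an arithmetic quotient of the six dimensional complex ball.

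M.~Artebani \cite{A} extended $\mathcal P_0$ to a morphism $\Vt\to\M^*$, where $\Vt$ is the Kirwan blow-up of $\V$ at the class $v_0$ of the double conic and $\M^*$ is the Baily--Borel compactification. This morphism is an isomorphism over $\M$ and contracts a smooth rational curve to the cusp. D.~Hyeon and Y.~Lee \cite{HL} showed that $\M^*$ is also a small contraction of Schubert's space $\Mps$ of pseudostable curves, and the two contractions form a flip. Both $\Vt$ and $\Mps$ are semitoroidal, by E.~Looijenga \cite{Lo} and by V.~Alexeev, A.~Deopurkar and C.~Han \cite{ADH}. Neither is the toroidal compactification $\Mt$. Recently K.~Ascher and D.~Lee \cite{AL} resolved the flip by a weighted blow-up, whose coarse space is the normalization of $\Mps\times_{\M^*}\Vt$, and conjectured that this space is $\Mt$.

In this paper we prove their conjecture, in a form that holds in every characteristic except two. Let $\Vh$ be the coarse space of the blow-up of the stack of pseudostable genus three curves along the elliptic bridges. It is defined over $\Z[1/2]$. The variety $\Mt$ has a model over a ring $\OO=\OO_F[1/2]$, with $F$ a number field, which comes from moduli of abelian varieties. We show (Theorem \ref{main}) that $\mathcal P_0$ extends to an isomorphism
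$$\widehat{\mathcal P}:\Vh_\OO\stackrel{\sim}{\lra}\Mt_\OO .$$
In particular Artebani's extension of the period map to semistable quartics holds in all odd characteristics. Over $\C$ we deduce that:
\begin{itemize}
\item[i)] $\Mt$ is the reduced fibre product of $\Mps$ and $\Vt$ over $\M^*$, with no need to normalize, and its boundary is $\operatorname{Sym}^2\PP(2,3,4)\times\PP^1$;
\item[ii)] $\M^*$, $\Vt$ and $\Mps$ are the only normal complete varieties containing $\M$ with complement of codimension at least two;
\item[iii)] Kirwan's partial desingularization of $\V$ is not homeomorphic to $\Mt$.
\end{itemize}

The first section constructs $\Vh$ and finds a nef log canonical divisor on the corresponding blow-up of the stack of stable curves. The second collects what we need about the ball quotient and its integral model.

The main theorem is proved in the third section. Over $\C$ we use Borel's extension theorem and the absence of rational curves in the toroidal boundary at neat level. At an odd prime we replace Borel's theorem by the uniqueness of log minimal models, an idea which goes back to Matsusaka and Mumford \cite{MM}. The difficulty is wild ramification at $3$, $5$ and $7$. We avoid it by showing that, on a suitable common cover of the two moduli spaces, all local groups are $2$-groups. We prove nothing at the prime $2$. The Appendix states the general facts on birational maps that we use.

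Over $\C$, modular descriptions of toroidal compactifications were obtained for points on a line and for cubic surfaces in \cite{GKS}, also by extending the period map across a normal crossing boundary. The comparison with the Kirwan blow-up was made for cubic surfaces in \cite{CGHL}. On the open moduli spaces, the arithmetic of period maps such as $\mathcal P_0$ was studied by S.~Kudla and M.~Rapoport \cite{KR} over number fields and by J.~Achter \cite{Ach} over rings of integers. We do not use their results.

\section{Genus three curves}
In this section we work over $\Z[1/2]$. Stable and pseudostable curves have arithmetic genus three, and $\sM_3$ is the stack of stable curves.

\subsection{Elliptic bridges}
A connected reduced curve is \emph{pseudostable} if it has only nodes and cusps, has ample dualizing sheaf and has no elliptic tails \cite{Sch}. Such a curve has no separating nodes. By \cite[Theorem 1.9]{Sm}, applied to the example following it, these curves form a proper algebraic stack $\sM_3^{ps}$ with finite diagonal. Over a discrete valuation ring, the pseudostable model of a smooth curve is obtained from the stable model by contracting the elliptic tails to cusps. The stack is smooth, since its curves are reduced local complete intersections.

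A \emph{separating pair} on a stable or pseudostable curve $C$ is a pair of non-separating nodes $p_1,p_2$ whose removal disconnects $C$. Then $C=C'\cup C''$, where $C'$ and $C''$ are connected of genus one and meet at $p_1,p_2$. We call such a curve a \emph{bridge}.

\begin{Lem}\label{pair}
A curve has at most one separating pair. In both $\sM_3$ and $\sM_3^{ps}$ the bridges form a smooth closed substack with geometrically irreducible fibres. It is locally defined by $t_1=t_2=0$, where $t_i$ is a smoothing parameter of $p_i$.
\end{Lem}
\begin{proof}
Contracting elliptic tails does not affect separating pairs, so for the first claim let $C$ be pseudostable. Suppose that $C=C'\cup C''=D'\cup D''$ are two different decompositions. Each of the four halves has canonical degree $2$. Hence each half of the first decomposition shares with each half of the second a subcurve of degree $1$. A subcurve of odd degree meets the rest of $C$ in an odd number of points, so in at least three. Thus at least six nodes join these four subcurves to one another. Each of these nodes belongs to one of the two pairs, a contradiction.

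Since cusps are unibranch, a separating pair on a deformation of $C$ specializes to a separating pair on $C$. Conversely, the decomposition of a bridge persists along $t_1=t_2=0$. This gives the local equations. Smoothing the other singular points shows that the image of $M_{1,2}\times M_{1,2}$ is dense in each fibre.
\end{proof}

Over $\C$ the following normal form appears in \cite[\S2]{AL}.

\begin{Lem}\label{form}
The pseudostable bridges over an algebraically closed field are the curves
\begin{equation}\label{nf}
xz=0,\qquad w^2=y^4+\sum_{j=2}^4(a_jx^j+b_jz^j)y^{4-j}
\end{equation}
in $\PP(1,1,1,2)$ with $(a_2,a_3,a_4)\neq0$ and $(b_2,b_3,b_4)\ne0$. Every isomorphism between two of them is composed of rescalings of $x$ and of $z$, the exchange of $x$ and $z$, and the involution $\iota:w\mapsto -w$.
\end{Lem}
\begin{proof}
A separating node of $C'$ would cut off a subcurve of genus zero. By ampleness this subcurve would contain $p_1$ and $p_2$, so the node would separate $C$. Therefore $C'$ is irreducible or a cycle, $\omega_{C'}$ is trivial, and $p_1+p_2$ is ample. So $C'$ is a double cover $w^2=f_4(x,y)$ of $\PP^1$, with $p_1,p_2$ over $x=0$. We make $f_4$ monic in $y$ and remove the term $xy^3$. The remaining freedom is $(x,y,w)\mapsto(\alpha x,y,\pm w)$, where the minus sign exchanges $p_1$ and $p_2$. The singularities are nodes and cusps unless $f_4=y^4$. The same applies to $C''$.
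\end{proof}

The normal space to the locus of bridges is $\bigoplus_i T_{p_i}C'\otimes T_{p_i}C''$. For the curve (\ref{nf}), the local coordinates $x/y$ and $z/y$ define coordinates $(t_1,t_2)$ on this space. The involution $\iota$ exchanges them, and the other isomorphisms listed in the lemma preserve the ratio $(t_1:t_2)$.

\subsection{Blow-up}
Let $\sN\to\sM_3$ and $\widehat{\mathscr V}\to\sM_3^{ps}$ be the blow-ups along the bridges. These are smooth proper stacks, and their coarse spaces $N$ and $\Vh$ are normal. The space $N$ is projective, while for now $\Vh$ is only a proper algebraic space. A geometric point of either exceptional divisor is a bridge together with a ratio $(t_1:t_2)$. Such data are a case of the enriched structures of L.~Main\`o \cite{Ma}.

A \emph{tail curve} in $N$ is a curve obtained by varying the $j$-invariant of one elliptic tail.

\begin{Lem}\label{tail}
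Contracting the elliptic tails defines a morphism $\tau:N\to\Vh$. Let $R$ be a field or a discrete valuation ring of characteristic zero in which $2$ is invertible. If a morphism from $N_R$ to a projective $R$-scheme contracts one tail curve, then it factors through $\tau$.
\end{Lem}
\begin{proof}
The stable and pseudostable models of a smooth curve agree near a separating pair. So the limit in $N$ determines the limit in $\Vh$, and $\tau$ is a morphism by Lemma \ref{facts} i).

The tail curves are the images of the fibres of $\sN'\times\sM_{1,1}\to\sN'$, where $\sN'$ is the blow-up of $\sM_{2,1}$ along the locus which produces bridges. As $\sN'_R$ is connected, a line bundle of degree zero on one tail curve has degree zero on all of them. The fibres of $\tau$ are connected by chains of tail curves, so Lemma \ref{facts} i) applies again.
\end{proof}

\subsection{A log canonical divisor}
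Let $E\subset\sN$ be the exceptional divisor. Let $\Delta_0$, $\Delta_1$ and $H$ be the strict transforms of the boundary divisors $\delta_0,\delta_1$ and of the closure $h$ of the hyperelliptic locus. We also write $\Delta_0,H,E$ for their images in $\Vh$.

\begin{Lem}\label{nc}
The divisor $\Delta_0+\Delta_1+H+E$ on $\sN$ has relative normal crossings. Along the bridges, $h$ has multiplicity one and $\delta_0$ has multiplicity two.
\end{Lem}
\begin{proof}
The general bridge is hyperelliptic by (\ref{nf}), with involution exchanging $p_1$ and $p_2$. So all bridges lie in $h$, and it suffices to work near a curve $C\in h$.

A limit $\iota$ of hyperelliptic involutions acts as $-1$ on $\operatorname{Pic}^0(C)$. It is therefore unique, since $\operatorname{Aut}(C)$ acts faithfully on $\operatorname{Pic}^0(C)$ \cite[Theorem 1.13]{DM}. Thus $h$ is locally the fixed locus of $\iota$ on the deformation space, and is smooth with an anti-invariant equation.

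If $\iota$ fixes a node, we can choose its smoothing parameter to be an eigenvector. This parameter is invariant, because $h$ is not contained in the boundary. Two nodes exchanged by $\iota$ lie over a node of the genus zero curve $C/\iota$, so they form a separating pair. Hence $h+\delta_0+\delta_1$ has normal crossings at $C$ if $C$ is not a bridge. If $C$ is a bridge, take $t_2=\iota^*t_1$. Then $h=\{t_1=t_2\}$, and the blow-up separates the three branches $t_1=0$, $t_2=0$ and $t_1=t_2$.
\end{proof}

We use the standard relations between rational divisor classes on moduli stacks of curves \cite[Chapter XIII]{ACG}. They pass from characteristic zero to odd characteristic, since all the stacks involved are smooth with irreducible fibres. Put $\eta=10\lambda-\delta_0-2\delta_1$. From $K_{\sM_3}=13\lambda-2\delta_0-2\delta_1$, $h=9\lambda-\delta_0-3\delta_1$ and Lemma \ref{nc} we get
\begin{equation}\label{can}
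K_{\sN}+\tfrac34\Delta_0+\tfrac12H+E\sim_\Q\tfrac74\eta .
\end{equation}
The next result is known \cite{Fa,GKM}. We include a proof to show that it holds in odd characteristic.

\begin{Prop}\label{nef}
The class $\eta$ is nef on every fibre of $\sM_3$ over $\Z[1/2]$. On a tail curve, $\eta$ has degree zero and $\delta_1$ has negative degree.
\end{Prop}
\begin{proof}
We have $9\eta=10h+\delta_0+12\delta_1$, so we need only test curves inside $h$, $\delta_0$ or $\delta_1$.

On $h$ the relations $28\lambda=3\xi_0+8\xi_1+8\delta_1$ and $\delta_0=\xi_0+2\xi_1$ of \cite{CH} give $14\eta=\xi_0+12\xi_1+12\delta_1$, where $\xi_0,\xi_1$ are boundary divisors of $h$. This settles the curves in $h$ that are not in the boundary.

Recall that $10\lambda=\delta_0+2\delta_1$ in genus two, and that $\psi$ is nef on $\sM_{2,1}$ in any characteristic \cite[Theorem 0.4]{Ke}. The pull-back of $\eta$ to $\sM_{2,1}\times\sM_{1,1}$ is $2\psi$, taken from the first factor. The restriction of $\delta_1$ to the second factor is minus the cotangent class. This settles the curves in $\delta_1$ and gives the last statement.

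The pull-back of $\eta$ to $\sM_{2,2}$ is $\omega_1+\omega_2+\delta'$. Here $\omega_1,\omega_2$ are the two pull-backs of $\psi$ from $\sM_{2,1}$, and $\delta'$ is the divisor of curves with two genus one components, each carrying one marked point. Finally, $\eta$ is trivial on $\delta'\cong\sM_{1,2}\times\sM_{1,2}$. Indeed on each factor it is
$$10\lambda-\delta_{irr}+\psi_1+\psi_2-2\delta_{0,\{1,2\}},$$
and there $\delta_{irr}=12\lambda$ and $\psi_i=\lambda+\delta_{0,\{1,2\}}$.
\end{proof}

\subsection{Plane quartics}
The quotient $\V$ exists over $\Z[1/2]$ \cite{Se}. The Hilbert--Mumford analysis of quartics, recalled in \cite[Appendix]{A}, does not depend on the characteristic. The stable quartics are those with only nodes and cusps, and the quartics
\begin{equation}\label{eye}
(xz-t_1y^2)(xz-t_2y^2)=0,\qquad (t_1:t_2)\in\PP^1,
\end{equation}
are strictly semistable.

\begin{Prop}\label{git}
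The identity of $\V_0$ extends to a morphism $g:\Vh\to\V$. It sends a bridge with ratio $(t_1:t_2)$ to the class of (\ref{eye}). Every other point is either a stable quartic, sent to its own class, or a double cover of $\PP^1$, sent to $v_0$.
\end{Prop}
\begin{proof}
Take a smooth quartic over the fraction field of a complete discrete valuation ring with algebraically closed residue field, with pseudostable reduction $C$. By Lemma \ref{facts} i) it is enough to check that its limit in $\V$ is as stated.

If $C$ is not a bridge, it is $3$-connected. So either $\omega_C$ is very ample or $C$ is a double cover of $\PP^1$ \cite[Theorem 3.6]{CFHR}. In the first case $C$ is a stable quartic and we are done.

In the second case, and for a bridge, the canonical ring of $C$ has generators $x,y,z,w$ of degrees $1,1,1,2$ and relations $Q(x,y,z)$ and $w^2-f(x,y,z)$ of degrees $2$ and $4$. The canonical ring commutes with base change. After completing the square, the family is therefore given by
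$$Q=aw,\qquad w^2=f,$$
for suitable lifts of $Q$ and $f$, with $a$ in the maximal ideal. The generic fibre is the quartic $Q^2=a^2f$. If $C$ is not a bridge, then $Q$ has smooth reduction and the limit is $v_0$.

If $C$ is the bridge (\ref{nf}), we may assume $Q=xz+sy^2$ and $f(0,1,0)=1$. Near the two nodes the family is $xz=-s\pm a\sqrt{f(x,1,z)}$, so the smoothing parameters are $-s\pm a+O(a^2)$. Write $(s,a)=(rs',ra')$ with $s'$ or $a'$ a unit. Replace $x$ by $rx$ in the quartic and divide by $r^2$. The reduction is now $(xz+s'y^2)^2-a'^2f(0,y,z)$. Its orbit closure contains $(xz+s'y^2)^2-a'^2y^4$, which is (\ref{eye}).
\end{proof}

\section{The ball quotient}
\subsection{Mirrors and level structures}\label{ball}
We follow \cite{K1,K2}. The group $\Gamma$ is the centralizer in $O(L_-)$ of an isometry $\rho$ with $\rho^2=-1$, where $L_-$ is a $2$-elementary lattice of signature $(2,12)$. We need the following known facts over $\C$.
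\begin{itemize}
\item[(a)] The complement of $\V_0$ in $\M$ consists of two irreducible divisors $\mathcal D_n$ and $\mathcal D_h$, whose general points correspond to nodal quartics and to hyperelliptic curves \cite{K1}.
\item[(b)] The period map extends to a morphism $\Vt\to\M^*$. It identifies the stable locus of $\Vt$ with $\M$, and the complement $\Sigma$ of that locus is a smooth rational curve. It is injective on the exceptional divisor over $v_0$, which is the GIT quotient of binary octics \cite{A}.
\item[(c)] The map $B\to\M$ is branched with order four along $\mathcal D_n$ and $\mathcal D_h$, and along no other divisor. Indeed each mirror is fixed by a reflection of order four \cite[\S6]{K2}, the largest order possible over $\Z[i]$. Off the mirrors, the stabilizers in $\Gamma/\langle\rho\rangle$ are the automorphism groups of the quartics \cite{Z}, which are trivial in codimension one.
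\item[(d)] Let $\widetilde\Gamma$ be the kernel of the action of $\Gamma$ on $L_-^*/L_-$. Over $\V_0$, the cover $B/\widetilde\Gamma\to\M$ is the moduli space of quartics with level two structure \cite[\S5]{K2}. Moreover $L_-\subset(1-\rho)L_-^*$ \cite[\S6]{K2}.
\end{itemize}
Let $\Gamma(4)$ be the kernel of the action of $\Gamma$ on $L_-/4L_-$. It is neat. Put $S=B/\Gamma(4)$ and let $G$ be the Galois group of $S\to\M$.

\begin{Lem}\label{two}
Let $J$ be the Jacobian of the generic curve of genus three. The points of $J[2]$ are rational over $\C(S)$, and the kernel of the action of $G$ on $J[2]$ is a $2$-group.
\end{Lem}
\begin{proof}
Since $2L_-^*\subset L_-$, we have $\Gamma(4)\subset\widetilde\Gamma$. By (d), $\widetilde\Gamma$ acts trivially on $L_-^*/(1-\rho)L_-^*$, so its image in $GL(L_-^*/8L_-^*)$ is a $2$-group. An element with trivial image lies in $\Gamma(4)$. Hence $\widetilde\Gamma/\Gamma(4)$ is a $2$-group, and both claims follow from (d).
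\end{proof}

\subsection{Integral models}\label{model}
The $\Z[i]$-module $L_-$, with the alternating form $\pm(x,\rho y)$, is a PEL datum of signature $(1,6)$ for which all odd primes are good. The variety $S$ is a component of the associated moduli space of abelian varieties with level four structure. Let $F\subset\C$ be any number field containing $i$ over which this component is defined, and put $\OO=\OO_F[1/2]$.

K.-W.~Lan constructed models $\overline S$ and $S^*$ over $\OO$ of the toroidal and Baily--Borel compactifications of $S$. See \cite[Theorems 6.4.1.1, 7.2.4.1, 7.3.3.4]{L1}, and \cite{L2} for the comparison with the analytic spaces. In this signature there is only one cone decomposition. The models have the following properties.
\begin{itemize}
\item[(e)] $\overline S$ is smooth and projective over $\OO$, with geometrically irreducible fibres. Its boundary $T$ is a smooth relative divisor, whose geometric fibres are disjoint unions of abelian varieties.
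\item[(f)] $S^*$ is normal and projective. There is a morphism $\overline S\to S^*$ which is an isomorphism over the interior and maps $T$ onto the boundary, which is finite over $\OO$. A power of the Hodge line bundle is the pull-back of an ample line bundle on $S^*$.
\end{itemize}
The class $K_{\overline S}+T$ is a positive rational multiple of the Hodge class over $\C$, hence also over $\OO$, as the fibres are irreducible. So it is the pull-back of an ample class on $S^*$.

The group $G$ acts on both models by change of level structure. We set
$$\Mt_\OO=\overline S/G,\qquad \M^*_\OO=S^*/G,\qquad \M_\OO=(\overline S\setminus T)/G.$$

\section{The period map}
\subsection{Local charts}\label{charts}
In this subsection $R$ is either $\C$, or a complete discrete valuation ring with $\OO\subset R\subset\C$ whose residue field $k$ is algebraically closed of odd characteristic. Let $\KK\subset\KK_S$ be the function fields of $\Mt_R$ and $\overline S_R$. We make two assumptions, which hold if $R=\C$:
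\begin{itemize}
\item[--] $\mathcal P_0$ is defined over the fraction field of $R$, so that $\KK$ is also the function field of $N_R$;
\item[--] the points of $J[2]$ are rational over $\KK_S$.
\end{itemize}
Let $Y$ be the normalization of $N_R$ in $\KK_S$. Let $D$ be the normal crossing divisor $\Delta_0+\Delta_1+H+E+\sN_k$ on $\sN_R$, the last term being omitted if $R=\C$.

Fix a closed point $y\in Y$ and let $Y_y$ be the strict henselization of $Y$ at $y$. Let $U$ be the strict henselization of $\sN_R$ at the image of $y$, let $C$ be the corresponding stable curve, and let $A\subset\operatorname{Aut}(C)$ be the stabilizer. Thus $U/A$ is the strict henselization of $N_R$. For $n$ a power of $2$, let $U'\to U$ be the cover obtained by extracting $n$-th roots of the equations of all branches of $D$. It is regular. It does not depend on the choice of equations, so it is Galois over $U/A$.

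\begin{Lem}\label{chart}
For $n$ large, $Y_y=U'/A'$ for a $2$-subgroup $A'$ of $\operatorname{Gal}(U'/(U/A))$.
\end{Lem}
\begin{proof}
Consider the Galois extension of the function field of $U$ generated by $\KK_S$. By (c) it is unramified along every divisor not in $D$. Its group acts unipotently on $J[2]$: it fixes the subgroup of points which extend to $\operatorname{Pic}^0$ over $U$, and for a semistable curve this subgroup contains its own orthogonal for the Weil pairing. By Lemma \ref{two} the extension is therefore a $2$-extension, and in particular it is tame. By Abhyankar's lemma \cite[XIII.5]{SGA} it lies in the function field of $U'$ for $n$ large. So $Y_y=U'/A'$, where $A'$ is the subgroup fixing $\KK_S$.

Let $\alpha\in A'$ have odd order. It acts on the universal curve over $U'$, and on the closed fibre $C$ it induces its image $\bar\alpha\in A$. The $2$-torsion of the relative $\operatorname{Pic}^0$ is \'etale and separated over $U'$. So each point of $\operatorname{Pic}^0(C)[2]$ extends to a unique section, and $\alpha$ fixes this section because it fixes $J[2]$. Thus $\bar\alpha$ is trivial on $\operatorname{Pic}^0(C)[2]$. Having odd order, it is trivial on the $2$-adic Tate module, and hence on the semiabelian variety $\operatorname{Pic}^0(C)$. By \cite[Theorem 1.13]{DM}, $\bar\alpha=1$. Then $\alpha$ lies in the $2$-group $\operatorname{Gal}(U'/U)$, so $\alpha=1$.
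\end{proof}

\begin{Prop}\label{lift}
If the birational map $Y\dashrightarrow S_R^*$ is a morphism, then $\mathcal P_0$ extends to an isomorphism $\Vh_R\to\Mt_R$.
\end{Prop}
\begin{proof}
By (e) and (f), the geometric fibres of $\overline S\to S^*$ contain no rational curves. Since $U'$ is regular, the morphism $U'\to S_R^*$ lifts to $\overline S_R$ by Lemma \ref{facts} ii). The lift is $A'$-invariant, so it descends to $Y_y$. Hence $Y\to\overline S_R$ is a morphism, and dividing by $G$ gives a morphism $N_R\to\Mt_R$.

By (b), the period map is regular on $\V$ at a complex quartic with one cusp, with value in $\M$. So the tail curve over this quartic is contracted. Lemma \ref{tail} now gives a proper birational morphism
$$\widehat{\mathcal P}:\Vh_R\lra\Mt_R .$$

This is an open immersion on the locus of smooth quartics in characteristic zero. The complement of that locus in the source has irreducible components $\Delta_0$, $H$, $E$ and, if $R\ne\C$, the special fibre. The complement in the target contains at least as many prime divisors: the closures of $\mathcal D_n$ and $\mathcal D_h$, the boundary and, if $R\neq\C$, the special fibre. Each of these is the image of a prime divisor of the source. Therefore $\widehat{\mathcal P}$ contracts no divisor.

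Consequently the normalization of $\Vh_R$ in $\KK_S$ maps properly and birationally to the regular scheme $\overline S_R$ without contracting a divisor. By Lemma \ref{facts} iii) this map is an isomorphism. Dividing by $G$ gives the result.
\end{proof}

\subsection{Characteristic zero}
\begin{Prop}\label{zero}
The map $\mathcal P_0$ extends to an isomorphism $\widehat{\mathcal P}:\Vh_\C\to\Mt_\C$, which sends $\Delta_0$, $H$ and $E$ to the closures of $\mathcal D_n$ and $\mathcal D_h$ and to the boundary. It is defined over $F$.
\end{Prop}
\begin{proof}
Take $R=\C$. The complement of a normal crossing divisor in $U'$ maps to $S$. By Borel's theorem \cite[Theorem A]{Bo}, a holomorphic map from a product of discs and punctured discs to $S$ extends to a map from the polydisc to $S^*$. So $U'$, and hence $Y_y$, maps to $S^*$, and Proposition \ref{lift} applies. The divisors correspond as stated by (a).

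Let $\sigma\in\operatorname{Aut}(\C/F)$ and $\phi=\widehat{\mathcal P}^{-1}\circ\widehat{\mathcal P}^\sigma$. The boundary and the branch divisor of $S\to\M$ are defined over $F$, so $\phi$ preserves $E$ and $\Delta_0\cup H$. By (b), $\mathcal D_h$ is normal, while $\mathcal D_n$ has two branches at a general binodal quartic. So $\phi$ does not exchange $\Delta_0$ and $H$. It therefore restricts to an automorphism of $M_3$ preserving the hyperelliptic divisor. Teichm\"uller space is the universal normal cover of $M_3$ branched with order two along that divisor and along no other, so $\phi$ lifts to it. By Royden's theorem \cite{Ro} every automorphism of Teichm\"uller space is a mapping class. Hence $\phi$ is the identity, and $\widehat{\mathcal P}$ descends to $F$.
\end{proof}

\subsection{Odd primes}
\begin{Thm}\label{main}
The period map $\mathcal P_0$ extends to an isomorphism
$$\widehat{\mathcal P}:\Vh_\OO\lra\Mt_\OO$$
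over $\OO=\OO_F[1/2]$. It maps $E$ onto the boundary, and it identifies $\M_\OO$ with the coarse moduli space of pseudostable genus three curves which are not bridges.
\end{Thm}
\begin{proof}
By Proposition \ref{zero} we have an isomorphism over $F$. We must show that the closure of its graph projects isomorphically to both factors. This can be checked at each prime of $\OO$ after a faithfully flat extension. So we may work over a discrete valuation ring $R$ as in \ref{charts}, the second assumption there being satisfied after a finite extension by Lemma \ref{two}. By Proposition \ref{lift}, it remains to show that $Y\dashrightarrow S^*_R$ is a morphism.

We define all canonical divisors by one rational top form on $N_R$. Put
$$\Theta=\tfrac34\Delta_0+\tfrac12H+E+\sN_k .$$
The divisor $K_\sN+\Theta$ descends to a $\Q$-Cartier divisor on $N_R$. Write its pull-back to $Y$ as $K_Y+\Theta_Y$. We check the three hypotheses of Lemma \ref{unique} for the pairs $(Y,\Theta_Y)$ and $(\overline S_R,T+\overline S_k)$.

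1) Both log canonical divisors are nef over $R$. For the first this follows from (\ref{can}) and Proposition \ref{nef}, and for the second from \ref{model}.

2) The second pair satisfies the condition on log discrepancies by (e). For the first, the pull-back of $K_Y+\Theta_Y$ to $U'$ is $K_{U'}+\Theta'$, where $\Theta'$ has normal crossing support. A branch of $D$ with coefficient $c\le 1$ in $\Theta$ has coefficient $1-n(1-c)$ in $\Theta'$. So the log discrepancies of $(U',\Theta')$ are non-negative, and that of its special fibre is zero. By Lemma \ref{chart}, the cover $U'\to Y_y$ is Galois of degree invertible in $R$. It is thus tame along every divisorial valuation, and multiplies its log discrepancy by the ramification index \cite[2.41--2.43]{Kol}. Hence $(Y,\Theta_Y)$ satisfies the condition as well.

3) On the generic fibre, (c) and the Hurwitz formula show that $K_{\overline S}+T$ is the pull-back of $K_{\Vh}+\frac34\Delta_0+\frac34H+E$, with reduced divisors on the coarse space. Away from $\Delta_1$ and $E$, the only ramification divisor of $\sN\to\Vh$ is $H$, with order two. So the pull-back of this divisor to $\sN$ is
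$$K_\sN+\tfrac34\Delta_0+\tfrac12H+E+b\Delta_1$$
for some $b\in\Q$. It has degree zero on a tail curve, so $b=0$ by (\ref{can}) and Proposition \ref{nef}. Thus the two log canonical divisors have the same pull-back on the generic fibre.

By Lemma \ref{unique} they have the same pull-back to the normalized graph $W$ of $Y\dashrightarrow\overline S_R$. Since $K_{\overline S}+T$ comes from an ample class on $S^*$, the morphism $W\to S^*_R$ contracts every curve contracted by $W\to Y$. So $Y\to S_R^*$ is a morphism, as required.

The last assertion holds because $E$ and the boundary are the closures of their generic fibres.
\end{proof}

\begin{Cor}
Over $\OO$, the period map extends to a morphism $\V\setminus\{v_0\}\to\M^*$. It is an open immersion of the stable locus into $\M$, and it sends the other points to the boundary.
\end{Cor}
\begin{proof}
By Proposition \ref{git}, the fibre of $g$ over a stable point is a single point outside $E$. The fibre over any other point different from $v_0$ lies in $E$, whose image in $\M^*$ is finite over $\OO$. Now apply Lemma \ref{facts} i).
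\end{proof}

\subsection{Applications}
We identify $\Mt$ with $\Vh$. In A), B) and C) we work over $\C$.

\medskip\noindent\emph{A) The conjecture of Ascher and Lee.} Put $Z=\operatorname{Sym}^2\PP(2,3,4)$.

\begin{Cor}\label{prod}
The boundary of $\Mt$ is isomorphic to $Z\times\PP^1$, and
$$\Mt\cong(\Mps\times_{\M^*}\Vt)_{\mathrm{red}}.$$
\end{Cor}
\begin{proof}
By Lemma \ref{form}, the points of the normal variety $E$ correspond bijectively to the pairs formed by $\{[a],[b]\}\in Z$ and $u=(t_1+t_2)^2/(t_1-t_2)^2\in\PP^1$. The family (\ref{nf}) shows that $Z\times\PP^1\to E$ is a morphism, so it is an isomorphism.

By (b), the map $\Vt\to\V\times\M^*$ is injective, so $\Vt$ is the normalized graph of the period map. Hence $g$ lifts to a morphism $\Vh\to\Vt$, which has connected fibres and maps $E$ onto $\Sigma$. By Proposition \ref{git} the map $E\to\Sigma$ factors through $\PP^1$. The resulting map $\PP^1\to\Sigma$ is bijective, hence an isomorphism. So $\Vh$ maps bijectively onto the fibre product.

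It remains to show that $\Vh\to\Mps\times\Vt$ is a closed immersion. This can be tested on the scheme-theoretic fibres over $\Mps$, so it suffices to see that the fibre over a bridge $C$ is the reduced line $\PP^1$. Let $\Lambda$ be the henselian local ring of the stack at $C$. Choose $t_1,t_2\in\Lambda$ spanning an $\operatorname{Aut}(C)$-stable plane and inducing our normal coordinates. Put $s=t_1+t_2$ and $d=t_1-t_2$, so that $u=s^2/d^2$ is invariant. The involution $\iota$ fixes the locus of bridges pointwise, so it is a reflection and $\Lambda=\Lambda^\iota\oplus d\Lambda^\iota$. On the two charts of the blow-up we get
$$\Lambda[s/d]^\iota=\Lambda^\iota[u],\qquad \Lambda[d/s]^\iota=\Lambda^\iota[u^{-1}].$$
Averaging the coefficients gives the same equalities for $\operatorname{Aut}(C)$ in place of $\iota$. So $u$ embeds the fibre in $\PP^1$, as required.
\end{proof}

\noindent\emph{B) The compactifications of $\M$.}

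\begin{Cor}
Let $X$ be a normal complete variety containing $\M$ as a dense open subset. Suppose that $X\setminus\M$ contains no prime divisor, except possibly the birational transform of $E$. Then $X$ is one of $\M^*$, $\Vt$, $\Mps$ and $\Mt$.
\end{Cor}
\begin{proof}
Denote the four spaces by $X_0,X_1,X_4,X_5$, the index being the dimension of the boundary. Let $A_0,A_1,A_4$ be the pull-backs to $X_5$ of ample classes on the first three. Restricting to $E=Z\times\PP^1$ shows that they are independent. They form a basis of $\operatorname{Cl}(X_5)_\Q$, since $\operatorname{Cl}(\V_0)$ is torsion and $X_5\setminus\V_0$ has three components.

Over $X\setminus\M$, the closure of the graph of $X\dashrightarrow X_0$ maps to the cusp. So $X\to X_0$ is a morphism. Let $W$ be an affine neighbourhood of a point $x\in X\setminus\M$. Its complement has pure codimension one. Let $D$ be the closure of $\M\setminus W$ in $X_5$, and write $D\sim_\Q c_0A_0+c_1A_1+c_4A_4$. As $D$ does not contain $E$, intersecting with general curves in the two factors of $E$ gives $c_1,c_4\geq0$. According to which of these vanish, $D$ is the pull-back of an effective $\Q$-Cartier divisor $D'$ on some $X_j$, ample over $X_0$.

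The varieties $W$ and $W'=X_j\setminus D'$ are normal and affine over $X_0$, and they agree over $\M$. Their coordinate algebras consist of the rational functions regular along their prime divisors, and these divisors can differ only by $E$.

If $j\neq5$, then $E$ is not a divisor of $W'$, but functions on $W'$ are regular along $E$, since they pull back to $X_5\setminus D$. So the two algebras agree. If $j=5$, then $W\cap\M=X_5\setminus(D\cup E)$ is affine over $X_0$. Its complement in $W$ is non-empty, hence a divisor, hence $E$. Again the two algebras agree.

Thus $W\cong W'$. The index $j$ is the dimension of the centre of $E$ on $X$, so it does not depend on $x$. Hence $X\to X_j$ is a birational local isomorphism of complete varieties, and so an isomorphism.
\end{proof}

\noindent\emph{C) The Kirwan blow-up.} Let $\V^K$ be the partial desingularization of $\V$ defined in \cite{Ki}. Its first step is $\Vt$.

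\begin{Cor}
The spaces $\V^K$ and $\Mt$ are not homeomorphic.
\end{Cor}
\begin{proof}
Call a point \emph{bad} if its local homology with coefficients in $\mathbb F_7$ differs from that of a manifold. A quotient of $\C^6$ by a linear group of order prime to $7$ has no bad points.

A pseudostable curve has at most four components and six singular points. So an automorphism of order $7$ fixes every component, and every branch at a singular point. If the curve is singular, each normalized component is then a stable pointed curve of genus at most two, which has no automorphism of order $7$. Hence the curve is smooth, and by the Hurwitz formula it is a cyclic cover of $\PP^1$ with three branch points. So $\Mt$ has finitely many bad points.

A general quartic (\ref{eye}) has stabilizer $\mathbb G_m\rtimes\Z/2$, where $\mathbb G_m$ acts by $(\alpha x,y,\alpha^{-1}z)$. Removing the weights of the tangent space to the orbit from those of the tangent space to $\PP^{14}$ leaves the weights $0,\pm2,\pm3,\pm4$ on a Luna slice. Here Kirwan's construction is the ordinary blow-up of the line of weight $0$. Consider a point of the exceptional divisor whose only non-zero homogeneous coordinates are those of weights $3$ and $-4$. It is stable, with stabilizer $\mu_7$, which acts on a slice with weights $0,3,-1,1,-5,-6$. So $\V^K$ is locally $\C\times(\C^5/\mu_7)$, where $\mu_7$ acts freely off the origin. Since a lens space has $7$-torsion in its homology, this gives a curve of bad points.
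\end{proof}

\noindent\emph{D) Points over finite fields.}

\begin{Cor}
For every homomorphism $\OO\to\mathbb F_q$,
$$\#\M(\mathbb F_q)=q^6+2q^5+3q^4+4q^3+2q^2+q .$$
\end{Cor}
\begin{proof}
By \cite[Theorems 1.2, 1.3]{AL}, the rational cohomology of $\Mps$ has even Betti numbers $1,2,4,5,4,2,1$ and is generated by tautological classes, which are defined over $\Q$. The even Betti numbers of $Z$ are $1,1,2,1,1$. Hence those of $\Vh$ are $1,3,5,7,5,3,1$ and those of $E$ are $1,2,3,3,2,1$, and in both cases the cohomology is spanned by cycles defined over $\Q$. By Theorem \ref{main}, these spaces are quotients by $G$ of the smooth proper $\OO$-schemes $\overline S$ and $T$, up to universal homeomorphism. So their cohomology specializes isomorphically, and the trace formula gives the result.
\end{proof}

\appendix
\section{Birational maps}
All spaces below are integral, separated and excellent.

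\begin{Lem}\label{facts}\leavevmode
\begin{itemize}
\item[i)] Let $X$ be normal and let $X'$ be proper over the base. A rational map $X\dashrightarrow X'$ is a morphism if the closure of its graph has finite fibres over $X$. Every point of this closure is the limit, over a discrete valuation ring, of a point of any given dense open subset of $X$.
\item[ii)] Let $X\to U$ be a proper morphism to a regular scheme, with no rational curves in its geometric fibres. Then every rational section extends to a section.
\item[iii)] A proper birational morphism from a normal algebraic space to a regular scheme which contracts no divisor is an isomorphism.
\end{itemize}
\end{Lem}

Part i) is Zariski's main theorem together with the valuative description of specializations. Part ii) goes back to Abhyankar; see \cite[Proposition 6.2]{GLL}. In iii) the morphism is \'etale in codimension one, hence \'etale by purity of ramification \cite[Tag 0EA4]{St}, hence an isomorphism.

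The next lemma is the usual uniqueness argument for minimal models. The divisors $\Theta_i$ may have negative coefficients.

\begin{Lem}\label{unique}
Let $X_1,X_2$ be normal schemes, projective and flat over a discrete valuation ring $R$, with the same function field. Let $\pi_i:W\to X_i$ be the projections from the normalized graph. Let $K_{X_i}+\Theta_i$ be $\Q$-Cartier divisors, where both canonical divisors are defined by the same rational form. Assume that:
\begin{itemize}
\item[1)] each $K_{X_i}+\Theta_i$ is nef over $R$;
\item[2)] the log discrepancies $a_i$ of $(X_i,\Theta_i)$ are non-negative, and they vanish on the components of the special fibre of $X_i$;
\item[3)] $M=\pi_1^*(K_{X_1}+\Theta_1)-\pi_2^*(K_{X_2}+\Theta_2)$ vanishes on the generic fibre.
\end{itemize}
Then $M=0$.
\end{Lem}
\begin{proof}
By 3), $M=\sum(a_2(P)-a_1(P))P$, where $P$ runs over the components of the special fibre of $W$. If $P$ is not contracted by $\pi_1$, then $a_1(P)=0$. So $\pi_{1*}M\geq0$ by 2). By 1), $-M$ is nef over $X_1$. The negativity lemma, which holds for normal excellent schemes \cite[\S2]{BMP}, gives $M\geq0$. Exchanging the indices gives $M\le0$.
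\end{proof}

\end{document}
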